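# The involution fixity of all almost simple primitive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burness and Thomas proved that, apart from known exceptions, an almost simple primitive group of degree $n$ with exceptional socle has an involution in its socle fixing more than $n^{1/3}$ points. We remove the hypothesis on the socle and determine all exceptions. For classical groups of large dimension $m$ we raise the exponent to $\frac12-\frac{1+o(1)}{2m}$, which is best possible.

## 1. Introduction

Throughout, $G$ is an almost simple primitive group of degree $n$ with socle $T$, and $H$ is a point stabilizer **in $T$**. Let $\operatorname{ifix}(T)$ be the largest number of points fixed by an involution of $T$. This is $0$ if $|H|$ is odd, so we always assume that $|H|$ is even.

The best previous results are the following.

* Liebeck and Shalev [LS] proved $\operatorname{ifix}(T)>n^{1/6}$ for all $T$, with listed exceptions.
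* Burness and Thomas [BT] proved $\operatorname{ifix}(T)>n^{1/3}$ for exceptional $T$, unless $(T,n)=({}^2B_2(q),q^2+1)$ or $({}^2G_2(3)',9)$. They also listed the cases with $\operatorname{ifix}(T)\le n^{4/9}$.
* Burness and Covato [BC] listed the cases with $\operatorname{ifix}(T)\le n^{4/9}$ for alternating and sporadic $T$.

For classical groups, $1/6$ is the best exponent I know of in a published paper. Covato's thesis is cited in [BT] for an analysis at the exponent $4/9$ that includes classical groups, but the later paper [BC] defers these groups to a sequel. I have not seen or used the thesis. It may overlap with Theorem 1; Theorem 2 goes beyond the exponent $4/9$.

**Theorem 1.** *For every socle $T$ we have $\operatorname{ifix}(T)>n^{1/3}$, except in precisely the following cases.*

* *(a) $T=L_2(q)$ and $n=q+1$, with $q$ even or $5<q\equiv1\pmod 4$. Here $\operatorname{ifix}(T)=(2,q-1)$.*
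* *(b) $(T,n)=(U_3(q),q^3+1)$ or $({}^2B_2(q),q^2+1)$, with $q$ even. Here $\operatorname{ifix}(T)=1$.*
* *(c) $T=U_4(q)$ acts on isotropic points, with $3<q\equiv3\pmod 8$. Here $n=(q^2+1)(q^3+1)$ and $\operatorname{ifix}(T)=2(q+1)$.*
* *(d) $T=L_2(q)$, and either $H=L_2(q_0)$ is a subfield subgroup with $q_0\not\equiv1\pmod4$, or $q$ is prime and $H\cong A_4$.*
* *(e) $(T,H,n,\operatorname{ifix}(T))=(A_9,\,3^2{:}SL_2(3),\,840,\,8)$ or $(J_1,\,2^3{:}7{:}3,\,1045,\,5)$.*

**Corollary.** *Outside (a)–(c) we have $\operatorname{ifix}(T)\ge5(n/1045)^{1/3}$. Outside (a) and (b) we have $\operatorname{ifix}(T)>n^{1/5}$, and by (c) the exponent $1/5$ is optimal.*

**Theorem 2.** *For every $\theta>0$ there is $m_0$ such that, if $T$ is classical of dimension $m\ge m_0$ over any finite field, then*
$$\operatorname{ifix}(T)>n^{\frac12-\frac{1+\theta}{2m}}.$$
*Conversely, for each even $m\ge4$ there are primitive actions of $PSp_m(p)$ with $\log\operatorname{ifix}(T)/\log n\to\frac12-\frac1{2m+6}$ as $p\to\infty$.*

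The new results are the classical case of Theorem 1, the Corollary and Theorem 2. Each case of Theorem 1 is reduced to an explicit elementary inequality. When such an inequality ranges over $q$ and $m$, we record its tightest instances.

## 2. Preliminaries

By [BT, Theorem 1] and [BC, Theorem 1], Theorem 1 holds for exceptional, sporadic and alternating $T$. The exceptions for $A_5=L_2(4)$ and $A_6=L_2(9)$ lie in (a) and (d).

So let $T$ be $L_m^\epsilon(q)$, $PSp_m(q)$ with $m\ge4$, or $P\Omega_m^\epsilon(q)$ with $m\ge7$, and not alternating. We treat $L_3(2)$ as $L_2(7)$ and $U_4(2)$ as $PSp_4(3)$. We use the following notation.

* $V$ is the natural module and $\Omega(V)$ is the quasisimple matrix group covering $T$.
* $D$ is the dimension of the simple algebraic group, $d=|\mathrm{Inndiag}(T):T|$, and $r=\lfloor m/2\rfloor$.
* $\kappa=2$ for $L_m^\epsilon(q)$, and $\kappa=1$ otherwise.
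* For odd $q$, the sign $\delta=\pm1$ satisfies $q\equiv\delta\pmod4$.

We use these published facts.

* **(F1)** By Aschbacher's theorem, $H$ belongs to one of the geometric classes $\mathcal C_1,\dots,\mathcal C_8$, with structure given in [KL, Chapter 4], or to the class $\mathcal S$ of almost simple irreducible subgroups. Further subgroups occur only for $Sp_4(2^f)$ and $P\Omega_8^+(q)$. For $m\le12$ all possibilities, including novelties, are listed in [BHR, Chapter 8].
* **(F2)** Suppose $H\in\mathcal S$ is not an alternating or symmetric group on its fully deleted permutation module. Then $|H|<q^{6m}$ [L], and $|H|^3<|T|$ if $m\ge13$ [AB, Theorems 4 and 7].
* **(F3)** Every nonabelian finite simple group other than $U_3(3)$ is generated by three involutions [MSW].

Put $F=\operatorname{ifix}(T)$ and $\varphi=F/n$. Let $\mathcal X$ be a conjugation-invariant set of involutions of $T$, or of noncentral involutions of $\Omega(V)$. Double counting, as in [LS] and [BT], shows that $\varphi$ is at least the proportion of $\mathcal X$ fixing a given point. Our first criterion is
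$$n^2\varphi^3>1\iff F>n^{1/3}.\tag{A}$$

For a group $X$ of even order, let $\iota(X)$ be its number of involutions and put
$$\beta(X)=|X|^2/\iota(X)^3.$$
Taking $\mathcal X$ to be all involutions gives $F^3/n\ge\beta(T)/\beta(H)$, with equality if $T$ has one class of involutions. Our second criterion is therefore
$$\beta(H)<\beta(T)\ \Longrightarrow\ F>n^{1/3}.\tag{B}$$
Clearly $\beta(X)\le|X:K|^2\beta(K)$ for $K\le X$ of even order, and $\beta(X\times Y)\le\beta(X)\beta(Y)$.

**Lemma 1.** *If $S$ is nonabelian simple then $|\mathrm{Aut}(S)|\le\iota(S)^3$. Hence $\beta(X)\le|X|$ for every almost simple $X$.*

*Proof.* $\mathrm{Aut}(S)$ acts freely on generating triples of involutions, so (F3) applies. For $U_3(3)$ we have $12096<63^3$. ∎

The following values come from the class sizes in the Atlas.

| $S$ | $\iota$ | $\beta<$ | $S$ | $\iota$ | $\beta<$ |
|---|---|---|---|---|---|
| $A_5$ | 15 | 1.07 | $U_4(2)$ | 315 | 21.5 |
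| $A_6$ | 45 | 1.423 | $U_4(3)$ | 2835 | 469 |
| $A_7$ | 105 | 5.5 | $Sp_6(2)$ | 5103 | 15.9 |
| $A_8$, $L_3(4)$ | 315 | 13.1 | $\Omega_8^+(2)$ | 69615 | 90 |
| $A_9$ | 1323 | 14.3 | $M_{12}$ | 891 | 12.8 |
| $A_{10}$ | 5355 | 21.5 | $M_{22}$ | 1155 | 128 |
| $U_3(3)$ | 63 | 147 | $J_2$ | 2835 | 16.1 |

Also $\iota(L_6(2))=373023$ and $\iota(U_6(2))=312543$. Thus
$$\beta(Sp_6(2))>15.8,\qquad\beta(L_6(2))>7800,\qquad\beta(U_6(2))>2700.\tag{1}$$

## 3. Parabolic subgroups

Let $H$ be parabolic, not necessarily maximal in $T$. Let $U$ be the unipotent radical of a Borel subgroup contained in $H$. The $U$-orbits on $T/H$ are the Bruhat cells.

For $L_2(q)$ we have $F=(2,q-1)$. For $U_3(q)$ we have $F=1$ if $q$ is even, and $F=q+1>n^{1/3}$ if $q$ is odd. This gives (a) and (b). Assume now that the twisted rank is at least $2$.

### 3.1. Odd $q$

Suppose the Cartan subgroup contains a four-group $E=\{1,t_1,t_2,t_3\}$. Then $E$ normalizes $U$ and fixes a point in each cell $O$.

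For an $E$-invariant group $K$ of odd order, the Brauer–Wielandt formula [W] states that $\prod_i|C_K(t_i)|=|K||C_K(E)|^2$. Apply it to $U$ and to the stabilizer in $U$ of the fixed point. This gives $\prod_i\operatorname{fix}_O(t_i)\ge|O|$, and so $\sum_i\operatorname{fix}_O(t_i)\ge3|O|^{1/3}$. Summing over the cells,
$$F\ge\sum_O|O|^{1/3}>n^{1/3}.$$

In the simply connected group, the 2-rank of a Cartan subgroup equals the twisted rank. The centre is cyclic except in type $D_\ell$ with $\ell\ge4$ even, where it has 2-rank $2$. Hence $E$ exists unless $T=PSp_4(q)$ or $U_4(q)$.

In these two groups take $-I_2\perp I_2$. It fixes $2(q+1)$ isotropic points and $(q+1)^2$ totally isotropic lines. This suffices except for $U_4(q)$ on points, where $n=(q^2+1)(q^3+1)$. There we distinguish three cases.

* If $q\equiv1\pmod4$, the element acting as $\pm\sqrt{-1}$ on two complementary totally isotropic 2-spaces fixes $2(q^2+1)$ points.
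* If $q\equiv7\pmod8$, take $\zeta$ of order $8$. Then $\zeta\operatorname{diag}(-1,1,1,1)\in SU_4(q)$ fixes $q^3+1$ points.
* If $q\equiv3\pmod8$, an involution with a fixed point lifts to an element of $SU_4(q)$ with eigenvalues $\pm\zeta\in\mathbb F_{q^2}$. Multiplicities $1,3$ would give $\zeta^4=-1$ and $\zeta^{q+1}=-1$, and hence a totally isotropic 3-space. So the multiplicities are $2,2$. Then $\zeta^4=\zeta^{q+1}=1$, the eigenspaces are nondegenerate, and $F=2(q+1)$. This exceeds $n^{1/3}$ only for $q=3$, which gives (c).

### 3.2. Even $q$

Let $q^N$ be the size of the largest cell. The longest Weyl group element $w_0$ pairs each cell of size $q^\ell$ with one of size $q^{N-\ell}$.

Let $t\in Z(U)$ be a root element for the highest root $\alpha$. If $w^{-1}\alpha>0$, then $t$ fixes $wH$, and hence fixes its whole cell pointwise. Since $w_0\alpha=-\alpha$, the element $t$ fixes pointwise at least one cell of each pair. So $F\ge1+x$, where $x$ is the sum of $q^{\min(\ell,N-\ell)}$ over the pairs with $0<\ell<N$.

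Let $e$ be the largest value of $\min(\ell,N-\ell)$. Let $\lambda$ be the largest length, in the absolute Weyl group, of a simple reflection of $T$. So $\lambda=1$ for untwisted groups, $\lambda=3$ for odd-dimensional unitary groups, and $\lambda=2$ otherwise. Following a reduced word shows that $e\ge(N-\lambda)/2$. Every nonzero $\ell$ satisfies $2\ell\ge\lambda$, so $q^{N-\ell}\le q^\ell q^{2e}$.

Suppose $N\le3e$. Then $x\ge q^e$, and separating one pair that attains $e$ gives
$$n\le1+x+q^N+q^{N-e}+(x-q^e)q^{2e}\le1+x+x^2+x^3<F^3.$$
The condition $N\le3e$ holds when $N\ge2,5,8$ for $\lambda=1,2,3$ respectively. Only two actions remain.

* For $U_5(q)$ on points, $n=(q^2+1)(q^5+1)$ and a transvection fixes $1+q^2(q^3+1)$ points.
* The action of $U_4(q)$ on lines is that of $\Omega_6^-(q)$ on its $(q+1)(q^3+1)$ singular points. A product of two distinct commuting reflections fixes $q^2+q+1$ of them.

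In both cases $F^3>n$.

## 4. Counting involutions

Write $|GL_a^\epsilon(q)|=v_aq^{a^2}$, $|Sp_{2a}(q)|=w_aq^{a(2a+1)}$ and $|O_a(q)|=2o_aq^{a(a-1)/2}$. Thus
$$v_a=\prod_{i=1}^a(1-(\epsilon q)^{-i}),\quad w_a=\prod_{i=1}^a(1-q^{-2i}),\quad o_{2a+1}=w_a,\quad o_{2a}=w_{a-1}(1\mp q^{-a}),$$
and $o_0=\frac12$. For $\epsilon=+$ we have $v_a>0.288,\ 0.56,\ 0.76$ when $q\ge2,3,5$ respectively. For $\epsilon=-$ we have $1\le v_a\le1+1/q$. Also $w_a>0.688$, and $w_a>0.876$ if $q\ge3$.

The standard centralizer orders ([AS], [GLS, Table 4.5.1]) give the following counts.

**Even $q$.** Here $k=\dim[V,t]\le r$.

* Linear and unitary: $q^{2k(m-k)}v_m/(v_kv_{m-2k})$.
* Symplectic: $q^{k(m-k+1)}w_r/(w_{\lfloor(k-1)/2\rfloor}w_{r-k})$. For even $k$ there are also $q^{k(m-k)}w_r/(w_{k/2}w_{r-k})$ of type $a_k$.
* Orthogonal, with $k$ even: $q^{k(m-k)}o_m/(w_{k/2-1}w_{r-k})$ of type $c_k$, and $q^{k(m-k-1)}o_m/(w_{k/2}o_{m-2k})$ of type $a_k$.

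**Odd $q$.** Here $k$ is the dimension of an eigenspace.

* In $PGL_m^\epsilon(q)$: $q^{2k(m-k)}v_m/(v_kv_{m-k})$ for $k\le r$, halved if $2k=m$. For even $m$ there is also a class of size $q^{m^2/2}v_m/(2w_r)$.
* Symplectic: at most $q^{k(m-k)}w_r/(w_{k/2}w_{r-k/2})$ for each even $k\le r$. There is also a class of size $q^{r(r+1)}w_r/(2v_r)$, where $v_r$ has sign $\delta$.
* Orthogonal: $\Omega(V)$ has $q^{k(m-k)}o_m/(2o_ko_{m-k})$ involutions with $(-1)$-eigenspace of even dimension $k$, for $0<k<m$. If $d=4$, add at most $2q^{r(r-1)}o_m/v_r$ square roots of $-1$ (sign $\delta$ again) and halve the total.

Put $j=\lfloor m^2/2\rfloor$, $m(m+2)/4$ or $\lfloor m^2/4\rfloor$ for the linear and unitary, symplectic or orthogonal groups respectively. Put $\mu=2D-3j$. Let $j'=j-1$ for orthogonal groups with $m\equiv2\pmod4$, and $j'=j$ otherwise. Put $\mu'=2D-3j'$.

**Lemma 2.**

* *(i) For $T=L_m^\epsilon(q)$ with $m\ge5$, we have $\beta(T)>q^\mu/(13d^2)$, except that $13$ is replaced by $35$ for $L_m(2)$.*
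* *(ii) For symplectic $T$ with $m\ge6$ and orthogonal $T$ with $m\ge7$, we have $\beta(T)>q^\mu/9$.*
* *(iii) Every simple classical group has at least $q^{j'}/5$ involutions, and at least $q^{j'}/2$ if $q$ is even. These can be chosen to lift to elements of $\Omega(V)$ with square $\pm1$.*

*Proof.* (i) The exponents in the list are $j,j-4,j-12,\dots$ for odd $m$, and $j,j-2,j-8,\dots$ for even $m$. Each has total coefficient below $1.4$ in the unitary case, and below $1.79$ in the linear case with $q\ge3$. So $\iota(T)<2q^j$, while $|T|>0.79q^D/d$.

For $L_m(2)$ the leading coefficient is at most $2$ for odd $m$ and at most $1$ for even $m$. The others are below $3.48$. So $\iota(T)<2.25q^j$, while $|T|>0.577q^D$.

(ii) Let $q$ be even. In the symplectic case, the terms with $k=r$, with $k=r-1$, with smaller $k$, and of types $a_k$ contribute at most $1,\frac13,0.03,0.1$ times $q^j$. In the orthogonal case, the largest $c_k$, the other $c_k$ and the $a_k$ contribute at most $\frac{17}{16},0.11,0.18$ times $q^j$. So $\iota(T)<1.5q^j$, while $|T|>0.64q^D$.

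Let $q$ be odd. The symplectic total is below $0.7q^j$. In the orthogonal case each coefficient is below $0.87$, so the sum over $k$ is below $0.97q^j$. The square roots of $-1$ add less than $0.03q^j$. So $\iota(T)<2q^j/d$, while $|T|>0.86q^D/d$.

(iii) Take a class with exponent $j'$ in the list. For odd $q$, use a square root of $-1$ in the symplectic case and in $SL_m^\epsilon(q)$ with $m\equiv2\pmod4$. Otherwise use $k$ even and nearest to $m/2$. ∎

In small dimension we need exact formulas.

**$L_2(q)$.** Here $\beta=q^2/(q^2-1)$ for even $q$, and $\beta=2(q-\delta)^2/(q(q+\delta))$ for odd $q$. So $1<\beta<3.05$ for $q\ge4$, and $\beta<2$ if $q$ is a square.

**$L_3^\epsilon(q)$.** Here $\iota=(q+\epsilon)(q^3-\epsilon)$ for even $q$, and $\iota=q^2(q^2+\epsilon q+1)$ for odd $q$. Hence $\beta(PGL_3^\epsilon(q))=d^2\beta(L_3^\epsilon(q))\le4q^4$ for all $q$. Also $\beta(L_3^\epsilon(q))>13$ for $q\ge3$, and $\beta(L_3^\epsilon(q))>q^4/14$ for $q\ge8$.

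**$PSp_4(q)$.** For even $q$ we have $\iota=(q^2+1)(q^4-1)$ and $\beta=q^8(q^2-1)/(q^2+1)^4$. This increases with $q$, and lies between $11.7$ and $11.8$ at $q=4$. For odd $q$,
$$\iota=\tfrac12q^2(q^2+1)(q^2+\delta q+1),\qquad\beta=\frac{2q^2(q^2-1)^4}{(q^2+1)(q^2+\delta q+1)^3}.$$
So $\max(21,\,0.8q^2)<\beta<3q^2$, and $\beta>107$ at $q=9$.

**$L_4^\epsilon(q)$.** If $d=1$ then $\iota=(q^4-1)(q^4+q^2+1)$. If $d=2$ then $\iota=q^4(q^4+q^2+1)$. If $d=4$ then $\iota=\frac12q^4(q^2+1)(q^2+\epsilon q+1)$, plus $q^3(q+\epsilon)(q^2+1)$ when $q\equiv\epsilon\pmod8$. For $q\ge3$ it follows that $\iota>q^8/3$ and $\beta>q^6/8$.

## 5. Subgroups with involutions of small support

In this section $m\ge4$. Define $\mathcal X\subset\Omega(V)$ as follows.

* If $q$ is even and $T$ is not orthogonal (the *transvection case*), take all transvections.
* If $q$ is even and $T$ is orthogonal, take the products of two distinct commuting reflections (type $c_2$).
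* If $q$ is odd, take the involutions of $\Omega(V)$ with 2-dimensional $(-1)$-eigenspace.

Let $f(m)=|\mathcal X|$, and let $q^E$ be the power of $q$ displayed in its formula in §4. Those formulas give $q^E/4<f(m)<2q^E$. For $2\le a\le m$ (with $a\ge3$ if $T$ is orthogonal) they also give
$$\frac{f(a)}{f(m)}\ge\tfrac13q^{-\kappa(m-a)}\ \text{ in the transvection case},\qquad\frac{f(a)}{f(m)}\ge\tfrac12q^{-2\kappa(m-a)}\ \text{ otherwise}.\tag{2}$$

**5.1. Two non-isometric summands, of dimensions $k\le a$.** Here $n\ge\gamma q^{\kappa ka}$, with $\gamma=\frac15$ for orthogonal $T$ and $\gamma=\frac12$ otherwise. Use the elements of $\mathcal X$ supported on the larger summand.

In the transvection case, (2) gives $n^2\varphi^3\ge q^{\kappa k(2a-3)}/108>1$. Otherwise $n^2\varphi^3\ge\gamma^2q^{\kappa k(2a-6)}/8$, which exceeds $1$ when $a\ge4$. Indeed, the power of $q$ is then at least $256$ for orthogonal $T$ and at least $81$ otherwise.

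**5.2. A decomposition into $b$ isometric summands of dimension $a$, with $a$ as in (2).** We defer $Sp_4(2^f)$ to §7. Here $n\ge q^{\kappa m(m-a)/2}/(2^bb!)$ and $\varphi\ge bf(a)/f(m)$. So $n^2\varphi^3$ is at least
$$\frac{(b/3)^3q^{\kappa(m-a)(m-3)}}{(2^bb!)^2}\ \text{ in the transvection case},\qquad\frac{(b/2)^3q^{\kappa(m-a)(m-6)}}{(2^bb!)^2}\ \text{ otherwise}.$$
The first expression always exceeds $1$; the tightest cases are $L_4^\epsilon(4)$ and $Sp_6(2)$. The second exceeds $1$ for $m\ge8$; its least value is $4$.

**5.3. The cases left by 5.1 and 5.2.** Here $q$ is odd and $m\le6$.

For $L_m^\epsilon(q)$, multiply involutory reflections from two different summands. A summand of dimension $a$ has $q^{a-1}(q^a-\epsilon^a)/(q-\epsilon)\ge\frac23q^{2a-2}$ of them. For $PSp_m(q)$, use the $q(q^2-1)$ involutions swapping a given pair of summands. We obtain the following bounds, and in each row $F^3>n$ for $q\ge3$.

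| Group | Dimensions | Degree | Bound |
|---|---|---|---|
| $L_4^\epsilon$ | $1,3$ | $n=q^3(q+\epsilon)(q^2+1)$ | $F\ge2q(q+\epsilon)$ |
| $L_4^\epsilon$ | $2,2$ | $n=\frac12q^4(q^2+1)(q^2+\epsilon q+1)$ | $F\ge\frac12q^2(q+\epsilon)^2$ |
| $L_5^\epsilon$ | $2,3$ | $n\ge q^{12}/2$ | $\varphi\ge\frac29q^{-6}$ |
| $L_6^\epsilon$ | $3,3$ | $n\ge q^{18}/8$ | $\varphi\ge\frac29q^{-8}$ |
| $L_6^\epsilon$ | $2,2,2$ | $n\ge q^{24}/48$ | $\varphi\ge\frac29q^{-12}$ |
| $PSp_4$ | $2,2$ | $n=\frac12q^2(q^2+1)$ | $F\ge\frac12q(q^2-1)$ |
| $PSp_6$ | $2,2,2$ | $n\ge q^{12}/48$ | $\varphi\ge q^{-5}$ |

**5.4. Small summands.**

*Type $O_1(q)\wr S_m$, $q$ odd.* The signed double transpositions give $12\binom m4$ elements of $\mathcal X$, and $n\ge q^D/(5\cdot2^{m-1}m!)$. So
$$n^2\varphi^3\ge\frac{q^{(m-3)(m-4)}\left(6\binom m4\right)^3}{(5\cdot2^{m-1}m!)^2}>1.$$
The least value is about $1.89$, at $(m,q)=(7,3)$.

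*Type $O_2^\pm(q)\wr S_b$, $b\ge4$.* Put $y=q\mp1$. Products of reflections from different summands give at least $\binom b2y^2/2\ge3y^2$ elements of $\mathcal X$, and $n\ge q^D/((2y)^bb!)$. So
$$n^2\varphi^3\ge\frac{27\,q^{(m-3)(m-4)}}{8\cdot4^by^{2b-6}(b!)^2}>1.$$
The least value is $8/3$, at $(b,q,y)=(4,2,3)$.

*Type $GL_1^\epsilon(q)\wr S_m$.* For $m\ge5$, the monomial double transpositions give $\iota(H)\ge3\binom m4(q-\epsilon)^2$. So
$$\beta(H)\le\frac{(q-\epsilon)^{2m-8}(m!)^2}{d^2\left(3\binom m4\right)^3}.$$
This is below the bound in Lemma 2(i); the tightest case is $38.4<315$, for $U_5(2)$. For $m=4$ the count is halved when $q$ is odd, and we get $\beta(H)<43<q^6/8$.

**5.5. Two actions with $q$ even.** An element of $\mathcal X$ fixes $q^{m-3}$ of the $q^{r-1}(q^r\mp1)$ nonsingular points of an orthogonal space. A transvection fixes $q^{m-1}/2$ of the $q^r(q^r\pm1)/2$ cosets of $O_m^\pm(q)$ in $Sp_m(q)$. In both cases $F^3>n$.

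**5.6. Type $GL_r^\pm(q)$ in symplectic and orthogonal groups.**

In the symplectic case $q$ is odd and $n\ge q^{r(r+1)}/3$. The involutory reflections of $GL_r^\pm(q)$ lie in $\mathcal X$, so $\varphi\ge q^{2-2r}/3$. Thus $n^2\varphi^3\ge q^{2r^2-4r+6}/243>1$.

In the orthogonal case let $r\ge5$. Then $n\ge q^{r(r-1)}/4$.

* For odd $q$, the group $SL_r^\pm(q)$ has more than $\frac45q^{4(r-2)}$ involutions of shape $-I_2\oplus I_{r-2}$. They lie in a $T$-class of size less than $\frac23q^{8(r-2)}$. So $n^2\varphi^3\ge q^{2(r-3)(r-4)}/16>1$.
* For even $q$, it has more than $\frac12q^{2r-2}$ transvections. They lie in the class $a_2$, of size less than $2q^{4r-6}$. So $n^2\varphi^3\ge q^{2r^2-8r+12}/1024>1$.

**5.7. Subfield subgroups over $\mathbb F_{q_0}$, for $m\ge5$.** We include $U_m(q_0)<L_m(q_0^2)$ and type $O_m^-(q_0)$ in $P\Omega_m^+(q_0^2)$. Put $x=q/q_0$. Since $|H|\le2q_0^D$ and $|T|>q^D/(2d)$, we have $n>x^D/(4d)$. Also $\varphi>x^{-E}/8$. So it suffices that
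$$x^{2D-3E}>8192\,d^2.$$
The exponent $2D-3E$ is $2m^2-12m+22$ or $2m^2-6m+4$ for $L_m^\epsilon(q)$ with $q$ odd or even. It is at least $m^2-5m+12$ for symplectic groups, and is $(m-3)(m-4)$ for orthogonal groups. Since $x\ge3$ for odd $q$, the inequality holds. The tightest estimate needed is $3^{12}>8192\cdot25$.

## 6. The remaining subgroups in large dimension

In this section $m\ge5$ for linear and unitary groups, $m\ge8$ for symplectic groups, and $m\ge9$ for orthogonal groups. We apply (B) with Lemma 2.

**6.1. Types $Sp_m(q)$ and $O_m(q)$ in $L_m^\epsilon(q)$.** Let $S$ be the socle of $H$. Lemma 2(iii) gives $\beta(H)\le500q^{\mu'(S)}$ for odd $q$, and $\beta(H)\le8q^{\mu'(S)}$ for even $q$. The difference $\mu-\mu'(S)$ is $10$ for $m=5,6$, and at least $18$ for $m\ge7$. This suffices. The tightest cases are $3^{10}>500\cdot13\cdot4$ and $2^{10}>8\cdot13\cdot9$.

**6.2. Field extensions.** Write $m=ak$ with $k$ prime. Let $S$ be the projective classical group of dimension $a$ over $\mathbb F_{q^k}$ involved in $H$.

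*Linear and unitary groups.* We include type $GL_{m/2}(q^2).2$ in $U_m(q)$. If $a=1$ then $|H|$ is odd, so assume $a\ge2$. Since $|H|\le2kq^{ka^2-1}/d$, Lemma 2(iii) gives
$$\beta(H)\le4k^2Lq^{\mu-g}/d^2,$$
where $L=125$ for odd $q$ and $L=8$ for even $q$. Here $g=k(k-1)a^2/2$ for even $a$, and $g\ge k((k-1)a^2-3)/2$ for odd $a$.

We need $q^g>6500k^2$ for odd $q$, and $q^g>1120k^2$ for even $q$. For $m\ge8$ this holds because $g\ge7k$.

Let $m=6$ and $q\ge3$. If $a=2$ then $g=12$, which suffices. If $a=3$ then $g=6$, but $\iota(L_3(q^2))>q^8$ allows $L=1$, and $q^6>208$ suffices.

Let $m=6$ and $q=2$. For $a=2,3$ we have $\iota(H)\ge63,315$ respectively. The orders of $H$ are $10584,\ 362880$ in $L_6(2)$, and $1512,\ 40320$ in $U_6(2)$. So $\beta(H)<4214$ in the first group and $\beta(H)<53$ in the second, and (1) applies.

*Symplectic and orthogonal groups.* Here $|H|\le2k|S|$. Lemma 2(iii) gives $\beta(H)\le128k^2q^{\mu-g}$ for odd $q$, and $\beta(H)\le32k^2q^{\mu-g}$ for even $q$, where $g=\mu-k\mu'(S)$. For orthogonal $S$ with $a\le6$ we use the exceptional isomorphisms, and for $P\Omega_4^+$ the formula for $L_2$.

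In the symplectic case $g=k(k-1)a^2/4$. In the orthogonal case $g$ is at least this number minus $3k/4$ for odd $a$, or minus $3k$ for even $a$. We need $q^g>1152k^2$ for odd $q$, and $q^g>288k^2$ for even $q$. This fails only for $Sp_4(4).2<Sp_8(2)$, where $\beta(H)<48<2^{12}/9$.

**6.3. Tensor products.** For each tensor factor, let $S_i$ be its projective $\Omega$-group, $P_i$ its projective similarity group, and $D_i$ the dimension of the corresponding algebraic group. Then $|P_i|\le\iota(S_i)^3$. This is Lemma 1 if $S_i$ is simple, and is immediate for $L_2(2)$, $L_2(3)$, $U_3(2)$, $Sp_4(2)$ and $L_2(q)^2$.

In class $\mathcal C_4$ we have $S_1\times S_2\le H\le P_1\times P_2$, so $\beta(H)\le|P_1||P_2|$. For $L_m^\epsilon(q)$ this is below $q^{m^2/4+2}$. That suffices by Lemma 2(i), or by (1) when $(m,q)=(6,2)$.

For the other groups it is below $4q^{D_1+D_2}$. This suffices when $\mu-D_1-D_2\ge7$, which leaves two types.

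* For $Sp_2\otimes O_4^\pm$ with $q$ odd, $\beta(H)<2q^9<q^{12}/9$.
* For $Sp_2\otimes Sp_6$, Lemma 2(iii) gives $\beta(H)<q^3\cdot125q^6<q^{24}/9$.

In class $\mathcal C_7$, with $m=a^s$, the same argument gives $\beta(H)\le(s!)^2|P_1|^s$. This suffices for $m\ge9$. The smallest cases give $4q^{16}$ for $L_9^\epsilon(q)$, $4q^6$ for $\Omega_9(q)$, and at most $4q^{20}$ for $P\Omega_{16}^+(q)$. In $PSp_8(q)$ we have $q\ge5$, and $\beta(H)\le36(4\cdot3.05)^3<q^{12}/9$.

**6.4. Class $\mathcal C_6$.** Here $m=\rho^k$ with $\rho$ prime, $|H|<m^{2k+3}$ and $\iota(H)\ge m^2-1$. For $\rho=2$ these involutions lie in $O_2(H)$. For odd $\rho$ they invert $O_\rho(H)$. Hence $\beta(H)<2m^{4k}$.

For $L_m^\epsilon(q)$ we have $\rho\mid q-\epsilon$, and the bound suffices. The tightest case is $2^{37}<3^{30}/208$, for $U_8(3)$. For the other groups $\rho=2$ and $q$ is odd. The bound suffices for $m\ge16$, the tightest case being $2^{65}<3^{46}$.

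In $PSp_8(q)$ we have $H=2^6.U_4(2)$, or $H=2^6.U_4(2).2$ with $q\ge7$. For $q\ge5$ the estimate $\iota(H)\ge63$ suffices. Let $q=3$, and write the extraspecial group as $Q_8\otimes Q_8\otimes Q_8$. Swapping two factors gives an involution in $H\setminus O_2(H)$. Its image in $U_4(2)$ has at least $45$ conjugates, and each corresponding coset contains at least $8$ involutions. So $\iota(H)\ge423$ and $\beta(H)<36400<3^{12}/9$.

**6.5. Class $\mathcal S$.** First let $H$ be alternating or symmetric on its fully deleted permutation module. Then $T$ is symplectic or orthogonal. If $m=8$ then $(T,H)=(Sp_8(2),S_{10})$, and $\beta(H)<86<2^{12}/9$.

If $m\ge9$, then $H$ has at least $3\binom{m+1}4$ double transpositions. They satisfy $\dim[V,t]\le2$, so they lie in a class of size less than $q^{2m-2}$. Also $n>q^{m(m-1)/2}/(5(m+2)!)$. Thus
$$n^2\varphi^3>\frac{q^{(m-1)(m-6)}\left(3\binom{m+1}4\right)^3}{25\,((m+2)!)^2}>1.$$
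The least value is about $11.6$, at $(m,q)=(10,2)$.

For all other $H$ we use $\beta(H)\le|H|$ from Lemma 1. If $m\ge13$, then (F2) gives $|H|<q^{D/3}$, which is below the bound in Lemma 2. (In the symplectic and orthogonal cases $\mu-D/3\ge4$.)

If $m\le12$, the tables of [BHR] show that $|H|$ is below that bound except for
$$L_2(11)<U_5(2),\qquad M_{22},\ U_4(3).2<U_6(2),\qquad L_2(17)<Sp_8(2),\qquad M_{12}<\Omega_{10}^-(2).$$
In these cases $\beta(H)$ is less than $3.05,\ 128,\ 1876,\ 3.05,\ 12.8$ respectively. Lemma 2 and (1) complete the argument.

## 7. The remaining subgroups in small dimension

We list, from [BHR] and up to automorphisms of $T$, the subgroups of even order not covered by §§3 and 5.

**$L_2(q)$, with $q\ge7$ and $q\ne9$.** There is one class of involutions, so $F^3/n=\beta(T)/\beta(H)$. For odd $q$ we have $\beta(T)>1.58$.

* If $H$ is dihedral of order $2k$ then $\beta(H)\le4/k$. Here $k\ge3$, and $k\ge7$ if $q$ is even. So $\beta(H)<\beta(T)$.
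* For odd $q$, the groups $S_4$, $A_5$ and $PGL_2(q_0)$ have $\beta<1.07$.
* We have $\beta(A_4)=16/3>\beta(T)$.
* For $H=L_2(q_0)$, either $q$ is even or $q\equiv q_0\pmod4$. The function $\beta(L_2(q))$ increases along $q\equiv1\pmod4$. It decreases along even $q$ and along $q\equiv3\pmod4$.

This gives exactly the exceptions (d).

**$L_3^\epsilon(q)$, $q\ge3$.** For type $GL_1^\epsilon\times GL_2^\epsilon$ we have $n=q^2(q^2+\epsilon q+1)$. Here $F=q^2$ for even $q$ and $F=q^2+\epsilon q+1$ for odd $q$, so $F^3>n$. The other subgroups satisfy (B).

* The monomial subgroup has $\iota(H)\ge3(q-\epsilon)$, so $\beta(H)\le4(q-\epsilon)/3$.
* The groups $SO_3(q)$, $3^2{:}Q_8$, $L_2(7)$, $A_6$, $A_6.2$ and $A_7$ have $\beta<8$.
* The other subfield or unitary subgroups, and $3^2{:}SL_2(3)$, occur only for $q\ge8$. They have $\beta\le4q^2<q^4/14$.

**$PSp_4(q)$, $q$ odd.** The groups $L_2(q^2).2$, $L_2(q)$, $A_6$, $S_6$, $A_7$, $2^4{:}A_5$ and $2^4.S_5$ have $\beta<9$; note that $\iota(2^4{:}A_5)\ge75$. A subfield subgroup has $\beta\le4\beta(PSp_4(q_0))<12q_0^2$. This is below $0.8q^2$ unless $q=9$, and then $\beta(H)<86<107$.

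**$Sp_4(q)$, $q\ge4$ even.** The graph automorphism carries the $\mathcal C_2$ and $\mathcal C_3$ subgroups to $O_4^\pm(q)$, covered by 5.5. Subfield subgroups satisfy (B) by monotonicity. The groups $(q\pm1)^2{:}D_8$ and $(q^2+1){:}4$ have $\beta\le64/9$. Finally,
$$\beta({}^2B_2(q))=\frac{q^4}{(q^2+1)(q-1)}<\beta(T).$$

**$L_4^\epsilon(q)$, $q\ge3$.** Here $\beta(T)>q^6/8\ge91.125$, and each subgroup below satisfies (B).

* Type $GL_2(q^2).2$ contains $L_2(q^2)$ with index at most $2(q+1)$. So $\beta<8(q+1)^2$, which suffices for $q\ge4$. For $q=3$ we get $\beta\le64\beta(A_6)<91.1$.
* Type $Sp_4(q)$ has $\beta\le4\beta(PSp_4(q))<12q^2$, and $\beta<86$ for $q=3$.
* Type $O_4^-(q)$ has $\beta\le16\beta(L_2(q^2))<32$.
* Type $O_4^+(q)$ has $\beta\le64\cdot3.05^2<600$ for $q\ge5$. For $q=3$ we have $|H|\le1152$ and $\iota(H)\ge\iota(PSO_4^+(3))=51$, so $\beta<11$.
* Type $GL_4^\pm(q_0)$ has $\beta<27q_0^6<q^6/8$ for $q_0\ge3$. For $q_0=2$, the group $H$ is $A_8$ or $U_4(2)$.
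* The groups $2^4{:}A_6$ and $2^4.S_6$ have $\iota\ge195$, so $\beta<18$.
* The groups $L_2(7)$, $A_7$, $L_3(4)$ and $U_4(2)$ have $\beta<21.5$.

For the last three families, [BT, Proposition 2.3] gives $\iota(G_2(q))>q^8$ and $\iota({}^3D_4(q))>q^{16}$. Hence $\beta(G_2(q))<q^4$ and $\beta({}^3D_4(q))<q^8$. Also $\iota(G_2(2))=315$, so $\beta(G_2(2))<5$.

**$PSp_6(q)$.** We use $\beta(T)>q^6/9$, and (1) if $q=2$.

* The group $L_2(q^3).3$ has $\beta<28$, and $\beta<9.2$ if $q=2$.
* Type $Sp_2\otimes O_3$ has $q\ge5$ and $\beta<38$.
* The group $G_2(q)$, with $q$ even, is covered by the bounds above.
* The other members of $\mathcal S$ have $q$ odd and contain their socle with index at most $2$. For $q=3$ the socle is $A_5$ or $L_2(13)$, so $\beta<13$. For $q\ge5$ it is of type $L_2$, or is $A_7$, $U_3(3)$ or $J_2$, so $\beta<588<5^6/9$.

**$\Omega_7(q)$.** The remaining subgroups are $G_2(q)$, $Sp_6(2)$ and $S_9$. All have $\beta<q^4\le q^6/9$.

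**$P\Omega_8^\pm(q)$.** Here $\beta(T)>q^8/9>28$. In plus type, triality carries the types $GL_4^\pm(q)$, $Sp_2\otimes Sp_4$, $O_4^+(q^2)$, the class $\mathcal C_6$ and the spin subgroups to subgroups treated in §5. The rest are as follows.

* The groups $L_2(q^4).2$, $G_2(q)$, ${}^3D_4(q^{1/3})$, $A_9$, $A_{10}$, ${}^2B_2(8)$ and, for odd $q$, $\Omega_8^+(2)$ satisfy (B) by the bounds already given.
* Subgroups with socle $L_3^\pm(q)$, where $3\nmid q$, have $\beta\le16q^4<q^8/9$ for $q\ge4$. For $q=2$ the socle is $L_3(2)$ and $\beta<13$.
* The group $2^6{:}AGL_3(2)$ has $\iota\ge63+91\cdot8$, so $\beta<15$.
* The group $(D_{2s}\times D_{2s}).2^2$, with $s=(q^2+1)/(2,q-1)\ge5$, has $\beta\le256/s^2<11$.
* For type $GL_1^\eta\times GL_3^\eta$, the group $H$ is the image of $(O_2^\eta(q)\times GL_3^\eta(q).2)\cap\Omega(V)$. Put $c=(2,q-1)$, so that $|H|=2(q-\eta)|GL_3^\eta(q)|/c^2$. There are at least $|GL_3^\eta(q)|/(c|SL_2(q)|)$ involutions in $GL_3^\eta(q).2$ inducing graph automorphisms. Each combines with $(q-\eta)/c$ reflections of $O_2^\eta(q)$ to give involutions of $\Omega(V)$. Thus $|H|/\iota(H)\le2c|SL_2(q)|$, and $\beta(H)\le4c^5(q+\eta)^2/(q^3-\eta)$. This is below $6$ for even $q$ and below $79$ for odd $q$.

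This completes the proof of Theorem 1. ∎

*Proof of the Corollary.* In case (d) we have $F^3/n=\beta(T)/\beta(H)>3/16>125/1045$. This also gives $F^5>n$ when $F\ge3$. If $F\le2$ in (d), then either $(T,n)=(A_5,5)$, which is in (a), or $F=2$ and $n\le14$. Cases (c) and (e) follow from the stated values. ∎

## 8. Proof of Theorem 2

All asymptotic notation refers to $m\to\infty$ and is uniform in $q$.

**Small subspaces.** Suppose $H\in\mathcal C_1$ stabilizes a subspace of dimension or codimension $k\le m/4$. Then $n\ge q^{km/2}$, and $H$ contains the classical group of a summand of dimension at least $m-2k$. By (2) we have $\varphi\ge q^{-8k}/3$, so $F>n^{1/2}$ for large $m$. The same holds for $O_m^\pm(q)<Sp_m(q)$ by 5.5.

**Involutions of small support.** In all other cases, the orders in [KL] and (F2) give $n\ge q^{m^2/20}$ for large $m$. By §4, an involution $t\in\Omega(V)$ with $\nu=\dim[V,t]$ has $O(q^{2\nu m})$ conjugates. So $F>n^{1/2}$ whenever $H$ contains the image of such a $t$ with $\nu\le m/100$. This covers:

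* the rest of $\mathcal C_1$, the classes $\mathcal C_2,\mathcal C_5,\mathcal C_8$, type $GU_{m/2}(q)$, and the fully deleted permutation modules, where we may take $\nu\le4$;
* tensor products with two factors, where we may take $\nu\le2\sqrt m$;
* field extensions with $m=ak$ and $a\ge200$, where we may take $\nu\le2k$.

**The remaining subgroups.** These have $|H|\le q^{O(m)}$, so $\log_qn\ge(1-o(1))m^2/2$. Put $\sigma(X)=\iota(X)^2/|X|$. Averaging over all involutions gives
$$F^2\ge n\,\sigma(H)/\sigma(T).$$
By §4, $\sigma(T)\le q^{O(1)}$ for linear and unitary groups, and $\sigma(T)\le q^{m/2+O(1)}$ otherwise. We bound $\sigma(H)$ in each case.

* In $\mathcal C_6$, and in $\mathcal C_7$ with at least three factors, $\sigma(H)\ge1/|H|\ge q^{-o(m)}$.
* For field extensions with $2\le a<200$, use Lemma 2(iii) and the orders in 6.2. For an absolute constant $c>0$, they give $\sigma(H)\ge c/k$ in symplectic and orthogonal groups, and $\sigma(H)\ge cq^{-k}/k$ in linear and unitary groups. Here $k\le m/2$.
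* For $H\in\mathcal S$ with socle $S$, we have $\iota(S)\ge|S|^{1/2-o(1)}$ as $|S|\to\infty$. This follows from Lemma 2(iii) for classical $S$, and from [BT, Proposition 2.3] for exceptional $S$. For alternating $S$, count the involutions with at most three fixed points. Also $|\mathrm{Out}(S)|=|S|^{o(1)}$. So for each $\xi>0$ there is $c_\xi>0$ with $\sigma(H)\ge c_\xi|H|^{-\xi}$. Since $|H|<q^{6m}$, we get $\sigma(H)\ge q^{-o(m)}$.

In every case $\sigma(T)/\sigma(H)\le q^{(1+o(1))m/2}$. Therefore
$$\frac{\log F}{\log n}\ge\frac12-\frac{(1+o(1))\,m/4}{m^2/2}=\frac12-\frac{1+o(1)}{2m}.$$

**Sharpness.** Fix $m=2r\ge4$ and let $p$ be a large prime. Let $A\cong SL_2$ be embedded in the algebraic group $Sp_m$ by the $(m-1)$st symmetric power. It is a maximal connected subgroup [S], and it is self-normalizing by Schur's lemma.

Let $A(\mathbb F_p)\le M<Sp_m(p)$. Let $\tilde M$ be the connected group generated by the one-parameter subgroups through the elements of order $p$ in $M$. Then $\tilde M$ contains $A$ and is normalized by $M$. By Nori's theorem [N, Theorem B], for large $p$ the group $M$ contains every element of order $p$ in $\tilde M(\mathbb F_p)$. So $\tilde M\ne Sp_m$. Hence $\tilde M=A$ and $M=A(\mathbb F_p)$.

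Thus $H=L_2(p)$ is maximal in $T=PSp_m(p)$. Its involutions form one class and lift to square roots of $-1$. Their centralizers in $T$ therefore have order $\asymp p^{r^2}$. So $F\asymp p^{r^2-1}$ and $n\asymp p^{2r^2+r-3}$, and
$$\frac{\log F}{\log n}\longrightarrow\frac{r+1}{2r+3}=\frac12-\frac1{2m+6}.\qquad∎$$
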